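\documentclass[a4paper,12pt]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[T1]{fontenc}
\usepackage[margin=2.3cm]{geometry}
\usepackage[colorlinks=true,linkcolor=blue,citecolor=blue]{hyperref}
\numberwithin{equation}{section}

\newcommand{\R}{\mathbb{R}}
\newcommand{\D}{\mathcal{D}}
\newcommand{\Hor}{\mathcal{H}}
\newcommand{\Ver}{\mathcal{V}}
\DeclareMathOperator{\Id}{Id}
\DeclareMathOperator{\Tr}{Tr}
\DeclareMathOperator{\Ker}{Ker}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}

\title[Harmonicity on products of Sasakian manifolds]{Harmonic complex structures on products of Sasakian manifolds via a pointwise symmetry}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Andrada and Tolcachier proved that, for each of the Hermitian structures $(J_{a,b},g_{a,b})$ on a product of two Sasakian manifolds, $J_{a,b}$ is a critical point of the Dirichlet energy of $g_{a,b}$. We give a short proof of this theorem which uses neither curvature nor the integrability of $J_{a,b}$, and in which no derivative of $J_{a,b}$ is computed. The rough Laplacian of $J_{a,b}$ is invariant under a quarter turn of the two contact distributions, and this forces it to commute with $J_{a,b}$. The same argument shows that $J_{a,b}$ is polyharmonic of every order.
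\end{abstract}

\maketitle

\section{Introduction}

An orthogonal almost complex structure $J$ on a Riemannian manifold $(M,g)$ is K\"ahler exactly when $\nabla J=0$. Many compact complex manifolds admit no K\"ahler metric, among them the products of odd-dimensional spheres studied by Calabi and Eckmann \cite{CE}. On such manifolds one may look instead for critical points of the Dirichlet energy
\[ E(J)=\int_M\|\nabla J\|^2\operatorname{vol}_g \]
among the $g$-orthogonal almost complex structures. These critical points are called \textit{harmonic}. Wood \cite{Wood-Crelle,Wood} characterized them by the equation
\begin{equation}\label{eq:harmonic}
[J,\nabla^*\nabla J]=0,
\end{equation}
where we write $\nabla^*\nabla=\Tr_g\nabla^2$, with the sign used in \cite{AT}. When $M$ is not compact, \eqref{eq:harmonic} serves as the definition. A treatment in terms of intrinsic torsion, valid for general $G$-structures, was given by Gonz\'alez-D\'avila and Mart\'in Cabrera \cite{GM}.

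Morimoto \cite{Mor} extended the construction of Calabi and Eckmann to products of normal almost contact manifolds. The work of Tsukada \cite{Tsu} and Watson \cite{Wat} then led to Hermitian structures $(J_{a,b},g_{a,b})$, with $a,b\in\R$ and $b\neq0$, on any product of two Sasakian manifolds. Wood \cite{Wood} established harmonicity for the Riemannian product of two round spheres, and Andrada and Tolcachier \cite[Theorem 4.2]{AT} did so for arbitrary Sasakian factors and all parameters. Their proof starts from an identity of Wood which, for integrable $J$, turns \eqref{eq:harmonic} into a curvature condition. To verify this condition they use the transverse geometry of the factors and compute the Levi-Civita connection of $g_{a,b}$, the covariant derivative and codifferential of $J_{a,b}$, and several components of the curvature. More recently, Yadav, Gupta and Gangele \cite{YGG} followed the same route for trans-Sasakian factors. We know of no other proof.

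Our goal is to prove the theorem of Andrada and Tolcachier, in its full generality, without these computations. Two observations suffice. First, differentiating the structure tensors of a Sasakian manifold produces no new tensors, so $\nabla^*\nabla J_{a,b}$ is a polynomial in the structure tensors of the factors. Second, every such polynomial is invariant under the linear map that acts as $J_{a,b}$ on the contact distributions and fixes the two Reeb vectors. A skew-symmetric endomorphism with this invariance must commute with $J_{a,b}$.

Obtaining critical points from symmetry is a classical idea (see \cite{Pal}). In the theory of harmonic structures, invariance under an isotropy group is used for instance in \cite{LMSS} to restrict the divergence of the torsion of homogeneous $\mathrm{G}_2$-structures. Our manifolds need not be homogeneous, and the symmetry acts only on tangent spaces. It is available because the covariant derivative of a Sasakian structure is invariant under the structure group, a fact familiar from the classification of almost contact metric structures \cite{CG}.

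In \S\ref{sec:prelim} we state the one textbook identity that we need. In \S\ref{sec:product} we describe $(J_{a,b},g_{a,b})$ and prove the first observation. The second observation and the main result (Theorem \ref{theorem:main}) are proved in \S\ref{sec:harmonic}, which ends with two extensions.

\section{Preliminaries on Sasakian structures}\label{sec:prelim}

An \textit{almost contact metric structure} $(\varphi,\xi,\eta,g)$ on a manifold $S^{2n+1}$, $n\geq0$, consists of a $(1,1)$-tensor $\varphi$, a Riemannian metric $g$, a unit vector field $\xi$ and its dual $1$-form $\eta=g(\xi,\cdot)$, subject to
\[ \varphi^2=-\Id+\eta\otimes\xi,\qquad g(\varphi X,\varphi Y)=g(X,Y)-\eta(X)\eta(Y). \]
Thus $\varphi\xi=0$, and $\varphi$ restricts to an orthogonal complex structure on the bundle $\D=\Ker\eta$. The structure is \textit{Sasakian} if it is normal and $d\eta=2g(\cdot,\varphi\,\cdot)$. By the standard characterization \cite[Theorem 6.3]{Blair}, which is often taken as the definition, this holds if and only if
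\begin{equation}\label{eq:sasaki}
(\nabla_X\varphi)Y=g(X,Y)\xi-\eta(Y)X
\end{equation}
for all vector fields $X,Y$.

On any almost contact metric manifold, differentiating $\varphi\xi=0$ and using $\nabla_X\xi\perp\xi$ gives $\nabla_X\xi=\varphi(\nabla_X\varphi)\xi$. In the Sasakian case we therefore have
\begin{equation}\label{eq:xi}
\nabla_X\xi=-\varphi X.
\end{equation}

\section{Polynomial tensors on the product of Sasakian manifolds}\label{sec:product}

Let $(S_i,\varphi_i,\xi_i,\eta_i,g_i)$, $i=1,2$, be Sasakian manifolds, with contact distributions $\D_i\subset TS_i$, and let $M=S_1\times S_2$. We regard tensor fields on $S_i$ as tensor fields on $M$, extending them by zero according to $TM=TS_1\oplus TS_2$. For $a,b\in\R$ with $b\neq0$, the structure $(J,g)=(J_{a,b},g_{a,b})$ is defined by
\begin{align}
J&=\varphi_1+\varphi_2-\tfrac1b\big(a\eta_1+(a^2+b^2)\eta_2\big)\otimes\xi_1+\tfrac1b(\eta_1+a\eta_2)\otimes\xi_2,\label{eq:J}\\
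g&=g_1+g_2+a(\eta_1\otimes\eta_2+\eta_2\otimes\eta_1)+(a^2+b^2-1)\,\eta_2\otimes\eta_2.\label{eq:g}
\end{align}
In the rest of the paper $\nabla$ is the Levi-Civita connection of this metric. Set
\[ \Hor=\D_1\oplus\D_2,\qquad \Ver=\operatorname{span}\{\xi_1,\xi_2\},\qquad \zeta=\tfrac1b(\xi_2-a\xi_1). \]
The bundles $\D_1$, $\D_2$ and $\Ver$ are mutually $g$-orthogonal and $J$-invariant. On $\D_i$ the pair $(J,g)$ equals $(\varphi_i,g_i)$. On $\Ver$ the frame $\{\xi_1,\zeta\}$ is $g$-orthonormal, with $J\xi_1=\zeta$ and $J\zeta=-\xi_1$. In particular, the dual metrics are related by
\begin{equation}\label{eq:inverse}
g^{-1}=g_1^{-1}+g_2^{-1}-\xi_2\otimes\xi_2+\zeta\otimes\zeta.
\end{equation}

We call a tensor field on $M$ \textit{polynomial} if it is obtained from the \textit{generators}
\[ g_i,\quad g_i^{-1},\quad \varphi_i,\quad \xi_i\qquad(i=1,2) \]
by finitely many of the following operations: linear combination with constant coefficients, tensor product, permutation of indices, and contraction of an upper index with a lower one. For example, $\eta_i=g_i(\xi_i,\cdot)$ is polynomial. So is the projection $\Id_i$ onto $TS_i$, which is a contraction of $g_i\otimes g_i^{-1}$. By \eqref{eq:J}--\eqref{eq:inverse}, the tensors $J$, $g$ and $g^{-1}$ are polynomial.

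\begin{lemma}\label{lemma:derivative}
If $T$ is a polynomial tensor field, then so is $\nabla T$.
\end{lemma}

\begin{proof}
Let $\nabla^0$ be the Levi-Civita connection of the product metric $g_1+g_2$. Then $g_i$ and $g_i^{-1}$ are $\nabla^0$-parallel, while \eqref{eq:sasaki} and \eqref{eq:xi} give
\[ (\nabla^0_X\varphi_i)Y=g_i(X,Y)\xi_i-\eta_i(Y)\Id_iX,\qquad \nabla^0_X\xi_i=-\varphi_iX \]
for all vector fields $X,Y$ on $M$. Thus $\nabla^0$ sends each generator to a polynomial tensor. By the Leibniz rule, it sends every polynomial tensor to a polynomial tensor.

Since both connections are torsion-free and $\nabla g=0$, their difference $A_XY=\nabla_XY-\nabla^0_XY$ is given by Christoffel's formula
\[ 2g(A_XY,Z)=(\nabla^0_Xg)(Y,Z)+(\nabla^0_Yg)(X,Z)-(\nabla^0_Zg)(X,Y). \]
As $\nabla^0g$ and $g^{-1}$ are polynomial, so is $A$. Finally, $\nabla T-\nabla^0T$ is a signed sum of contractions of $A\otimes T$, one for each index of $T$. Hence $\nabla T$ is polynomial.
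\end{proof}

\section{Harmonicity of \texorpdfstring{$J_{a,b}$}{J(a,b)}}\label{sec:harmonic}

We can now state the theorem of Andrada and Tolcachier. The factors may be non-compact, and they may have dimension one.

\begin{theorem}[{\cite[Theorem 4.2]{AT}}]\label{theorem:main}
For any Sasakian manifolds $S_1$, $S_2$ and any $a,b\in\R$ with $b\neq0$, the complex structure $J_{a,b}$ on $S_1\times S_2$ is harmonic with respect to $g_{a,b}$.
\end{theorem}

The remaining ingredient is a statement of linear algebra.

\begin{lemma}\label{lemma:commute}
Every polynomial $(1,1)$-tensor $L$ which is skew-symmetric with respect to $g$ commutes with $J$.
\end{lemma}

\begin{proof}
Define an automorphism $K$ of $TM=\Hor\oplus\Ver$ by
\[ K=J\ \text{ on }\Hor,\qquad K=\Id\ \text{ on }\Ver. \]
It preserves each $TS_i$, where it is a $g_i$-isometry that fixes $\xi_i$ and commutes with $\varphi_i$. So the pointwise action of $K$ on tensors fixes all the generators. This action is linear and respects tensor products, permutations and contractions, hence it fixes every polynomial tensor. In particular, $KLK^{-1}=L$.

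It follows that $L$ preserves $\Ker(K-\Id)=\Ver$. Being skew-symmetric, it also preserves $\Ver^\perp=\Hor$. On $\Hor$ we have $J=K$, so $L$ commutes with $J$ there. On $\Ver$, which has rank two, any skew-symmetric endomorphism is a multiple of $J$, so $L$ commutes with $J$ there too.
\end{proof}

\begin{proof}[Proof of Theorem \ref{theorem:main}]
By Lemma \ref{lemma:derivative}, applied twice, $\nabla^2J$ is polynomial. Hence so is its contraction $\nabla^*\nabla J$ with $g^{-1}$. Moreover, $\nabla^*\nabla J$ is skew-symmetric, because $J$ is skew-symmetric and $\nabla g=0$. Lemma \ref{lemma:commute} gives $[J,\nabla^*\nabla J]=0$.
\end{proof}

The number of derivatives played no role in this proof. On a compact manifold, He and Jiang \cite{HJ} call an orthogonal almost complex structure \textit{$m$-harmonic} if it is a critical point of $\int_M\|(\nabla^*\nabla)^kJ\|^2\operatorname{vol}_g$ when $m=2k$, or of $\int_M\|\nabla(\nabla^*\nabla)^kJ\|^2\operatorname{vol}_g$ when $m=2k+1$. The Euler-Lagrange equation is $[J,(\nabla^*\nabla)^mJ]=0$ \cite[Theorem 4.4]{HJ}, and we again take it as the definition in the non-compact case.

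\begin{corollary}\label{corollary:poly}
Under the hypotheses of Theorem \ref{theorem:main}, $J_{a,b}$ is $m$-harmonic with respect to $g_{a,b}$ for every $m\geq1$.
\end{corollary}

\begin{proof}
By Lemma \ref{lemma:derivative} and induction on $m$, the tensor $(\nabla^*\nabla)^mJ$ is polynomial and skew-symmetric. Thus Lemma \ref{lemma:commute} applies to it.
\end{proof}

\begin{remark}
The Sasakian hypothesis served only to show that $\nabla^0\varphi_i$ and $\nabla^0\xi_i$ are polynomial. The second property follows from the first, since $\nabla^0_X\xi_i=\varphi_i(\nabla^0_X\varphi_i)\xi_i$. Theorem \ref{theorem:main} and Corollary \ref{corollary:poly} therefore hold, with the same proofs, whenever each factor is an almost contact metric manifold satisfying
\[ (\nabla_X\varphi)Y=\alpha\big(g(X,Y)\xi-\eta(Y)X\big)+\beta\big(g(\varphi X,Y)\xi-\eta(Y)\varphi X\big) \]
for constants $\alpha,\beta$, which may depend on the factor. These are the trans-Sasakian manifolds of constant type (compare \cite{YGG}). They include the Kenmotsu and the cosymplectic manifolds.
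\end{remark}

\end{document}
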